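\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\gp}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The basis theorem for $K$-theory operations]
{A short proof of the basis theorem for operations in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke, Crossley and Whitehouse showed that a degree zero operation in
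connective or periodic $p$-local complex $K$-theory has a unique
expansion as a series in certain polynomials in one Adams operation.
We prove both cases by one short argument, starting from textbook
facts. It uses only that the polynomials are monic and that their
action on homotopy groups is triangular. We also give a brief proof
that the rings of operations are not Noetherian, and we treat the
Adams summand and the prime~$2$.
\end{abstract}

\keywords{$K$-theory operations, Adams operations, Newton interpolation}
\subjclass[2020]{Primary: 55S25; Secondary: 19L20, 13F20}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

Let $K$ be the spectrum of periodic complex $K$-theory localised at an
odd prime~$p$, and let $k$ be its connective cover. The Adams
operation $\Psi^{j}$ is stable on these theories when $j$ is prime
to~$p$. Clarke, Crossley and Whitehouse proved that one such operation
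generates all stable operations of degree zero
\cite[Theorems~2.2 and~6.2]{CCW}. If $q$ is primitive modulo~$p^{2}$,
the elements of $k^{0}(k)$ are exactly the series
$$
\sum_{n\ge0}a_{n}(\Psi^{q}-1)(\Psi^{q}-q)\cdots(\Psi^{q}-q^{n-1}),
\qquad a_{n}\in\Z_{(p)},
$$
and the coefficients are unique. The same holds for $K^{0}(K)$ with
the roots $1,q,q^{-1},q^{2},q^{-2},\dotsc$. Related descriptions had
been found by Johnson~\cite{J86} and, for the connective Adams
summand, by Lellmann~\cite{L}.

The proof in~\cite{CCW}, together with the results it quotes, has five
stages.
\begin{enumerate}
\item The cooperations $K_{0}(k)$ and $K_{0}(K)$ are described by
integrality conditions, following Adams, Harris and
Switzer~\cite{AHS}.
\item An explicit basis of $K_{0}(k)$ is constructed from Gaussian
polynomials \cite[Proposition~3]{Bases}.
\item This is converted into a basis of $K_{0}(K)$
\cite[Corollary~6]{Bases}, by the method of Adams and Clarke~\cite{AC}.
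\item The proposed operations are evaluated on these bases. This takes
an induction for~$k$, and a separate calculation with cases according
to parity for~$K$ \cite[Lemma~6.3]{CCW}.
\item Operations are identified with linear forms on cooperations.
\end{enumerate}
The later account of Hignett and Whitehouse \cite[Section~5]{HW} also
passes from explicit bases of cooperations to their duals; see also
the treatment by integer-valued polynomials of Strong and
Whitehouse~\cite{SW}.

In this paper we show that stages (2), (3) and~(4) can be omitted. We
use the proposed operations as \emph{coordinates} on the cooperations.
They are rational coordinates because their action on homotopy is
triangular. They are integral coordinates because a sequence of monic
polynomials, one in each degree, is a basis of the polynomial ring.
Thus a dual basis exists, and there is no need to know what it is. The
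argument is the same for $k$ and~$K$, and it allows the roots to be
taken in any order.

Stages (1) and~(5) are proved here in full, so that no theorem on the
structure of operations or cooperations is assumed. We claim no
novelty for these two stages. The ideas used for~(1), of pushing
classes forward from projective space and of clearing denominators by
a power of the variable, are classical; see \cite{AHS},
\cite[Part~II, \S13]{Adams} and~\cite{Clarke}. Stage~(5) is the free
case of the universal coefficient theorem
\cite[Part~III, \S13]{Adams}. The plan of proving freeness over finite
ranges of exponents and then dualising is that of~\cite{AC}. Our
contribution is the short cut between these stages. Its algebra is
that of Newton interpolation, but we have not seen it used in this way
before. Our statements about the contents of \cite{Bases,J84,J86,L,SW}
follow the accounts in \cite{CCW} and~\cite{HW}.

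The paper is arranged as follows.

Section~\ref{ops} contains the whole proof of the basis theorem. The
remaining sections give consequences and variants.

In Section~\ref{ring} we deduce from one exact sequence that the rings
of operations have indecomposables~$\Z_{p}$ and are not Noetherian.
Section~\ref{summand} deals with the Adams summand. In
Section~\ref{two} we factorise the $2$-local connective basis
of~\cite{CCW} and obtain a periodic basis of the same form. Real
$K$-theory is not considered. An appendix derives the connective
product and coproduct formulas from the $q$-binomial theorem.

We write $R=\Z_{(p)}$ throughout. Except where we say otherwise, $p$
is odd and the integer~$q$ is primitive modulo~$p^{2}$. The powers
of~$q$ are then distinct, and the non-negative powers exhaust
$(\Z/p^{m})^{\times}$ for every~$m$.

\section{Degree zero operations in connective and periodic $K$-theory}
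\label{ops}

Let $E$ be $k$ or~$K$, and let $D$ be the set of integers~$d$ with
$\pi_{2d}(E)\ne0$. Thus $D=\{0,1,2,\dotsc\}$ for~$k$, and $D=\Z$
for~$K$. Fix any enumeration $d_{0},d_{1},\dotsc$ of~$D$ without
repetitions.

\begin{defn}
For $n\ge0$, put
$$
\theta_{n}(X)=\prod_{i=0}^{n-1}(X-q^{d_{i}})\in R[X]
\quad\text{and}\quad
\phi_{n}=\theta_{n}(\Psi^{q})\in E^{0}(E).
$$
\end{defn}

The enumerations $0,1,2,\dotsc$ and $0,1,-1,2,-2,\dotsc$ give the
operations called $\phi_{n}$ and~$\Phi_{n}$, respectively,
in~\cite{CCW}.

An operation $\alpha\in E^{0}(E)$ acts on $\pi_{2d}(E)$ by a scalar
$\lambda_{d}(\alpha)\in R$. As in~\cite{CCW}, convergence refers to
this action: $\alpha_{n}\to\alpha$ if, for each $d\in D$, we have
$\lambda_{d}(\alpha_{n})=\lambda_{d}(\alpha)$ for all large~$n$. The
uniqueness of limits is part of what we prove.

\begin{thm}\label{main}
Every series $\sum_{n\ge0}a_{n}\phi_{n}$ with $a_{n}\in R$ converges
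to a unique element of $E^{0}(E)$, and every element of $E^{0}(E)$ is
the sum of exactly one such series.
\end{thm}

Besides general stable homotopy theory, we use three standard facts,
valid at every prime; see~\cite{Adams}.
\begin{itemize}
\item The covering map $k\to K$ is a map of ring spectra inducing the
inclusion $R[u]\subset R[u^{\pm1}]$, where $u$ has degree~$2$. Before
localisation, each even space of the periodic spectrum is
$B=\Z\times BU$, which has cells only in even dimensions.
\item For integers $j$ prime to~$p$ there are operations
$\Psi^{j}\in E^{0}(E)$ with $\Psi^{1}=1$,
$\Psi^{i}\Psi^{j}=\Psi^{ij}$ and $\lambda_{d}(\Psi^{j})=j^{d}$. On a
line bundle, $\Psi^{j}L=L^{j}$.
\item If $L=1+t$ is the Hopf bundle, then $K^{0}(\CP^{n})$ has
$R$-basis $1,t,\dots,t^{n}$, and the Kronecker pairing identifies
$K_{0}(\CP^{n})$ with its dual.
\end{itemize}

Rationally, $\pi_{*}(K\wedge E)$ is the ring
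$\pi_{*}(K)\otimes\pi_{*}(E)\otimes\Q$. Writing $w=u^{-1}\otimes u$,
we see that $V_{E}=K_{0}(E)\otimes\Q$ has basis $\{w^{d}:d\in D\}$. So
$V_{k}=\Q[w]$ and $V_{K}=\Q[w^{\pm1}]$. Note that $w$ is already a
unit in the ring $K_{0}(K)$.

Since $k$ is the connective cover of~$K$, we have $E^{0}(E)=K^{0}(E)$
in both cases. The Kronecker pairing $E^{0}(E)\times K_{0}(E)\to R$
extends to a $\Q$-valued pairing with~$V_{E}$, and
\begin{equation}\label{pairing}
\pair{\alpha}{w^{d}}=u^{-d}\alpha_{*}(u^{d})=\lambda_{d}(\alpha),
\quad\text{whence}\quad
\pair{\Psi^{j}}{f}=f(j).
\end{equation}

The next two results make up stage~(1). They hold for all primes.

\begin{lemma}\label{lattice}
We have $K_{1}(E)=0$, the map $K_{0}(E)\to V_{E}$ is injective, and
$K_{0}(k)=K_{0}(K)\cap\Q[w]$.
\end{lemma}

\begin{proof}
As $B$ has only even cells, its Atiyah--Hirzebruch spectral sequences
collapse. So $\tilde k_{*}(B)$ is a free $R[u]$-module on generators
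of even degree, and $\tilde K_{*}(B)=\tilde k_{*}(B)[u^{-1}]$. Hence
$\tilde k_{*}(B)\to\tilde K_{*}(B)$ is an injection of torsion-free
groups concentrated in even degrees, and its cokernel is torsion-free.
These properties pass to the direct limit
$$
k_{*}(K)=\varinjlim_{m}\tilde k_{*+2m}(B)
\longrightarrow
\varinjlim_{m}\tilde K_{*+2m}(B)=K_{*}(K).
$$
On interchanging the smash factors, this map becomes
$K_{*}(k)\to K_{*}(K)$. The first two assertions follow. For the
third, an element of $K_{0}(K)\cap\Q[w]$ has torsion image in the
cokernel, and so lies in $K_{0}(k)$.
\end{proof}

\begin{prop}\label{test}
Let $S$ be a set of integers prime to~$p$ which maps onto
$(\Z/p^{m})^{\times}$ for every~$m$. Then
$$
K_{0}(E)=\{\,f\in V_{E}:f(S)\subseteq R\,\}.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lattice} we may take $E=K$. The left side is contained
in the right by~\eqref{pairing}.

Regard the Hopf bundle as a map $L:\Sigma^{\infty}\CP^{n}_{+}\to K$,
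and let $\beta\in K_{0}(\CP^{n})$ be the class which extracts the
coefficient of~$t^{n}$. For all $j>0$ prime to~$p$,
$$
\pair{\Psi^{j}}{L_{*}\beta}=\pair{(1+t)^{j}}{\beta}=\binom{j}{n},
$$
so $L_{*}\beta=\binom{w}{n}$ by~\eqref{pairing}. The coefficients of a
polynomial~$g$ in the basis $\binom{w}{n}$ are its iterated
differences at~$0$. Therefore $K_{0}(K)$ contains every $g\in\Q[w]$
with $g(\Z)\subseteq R$.

Now suppose that $f(S)\subseteq R$. Choose $m\ge1$ with
$p^{m}w^{m}f\in R[w]$, and put $g=w^{2m}f\in(w/p)^{m}R[w]$. Let
$a\in\Z$. If $p$ divides~$a$, then plainly $g(a)\in R$. Otherwise
$a\equiv s\pmod{p^{m}}$ for some $s\in S$. Then $g(a)-g(s)\in R$,
because $p^{m}g\in R[w]$, while $g(s)=s^{2m}f(s)\in R$. Thus
$g(\Z)\subseteq R$, and $f=w^{-2m}g$ lies in $K_{0}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The operations $\phi_{n}$ have two properties.
\begin{itemize}
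\item[(a)] $\pair{\phi_{n}}{w^{d_{i}}}$ is zero for $i<n$ and non-zero
for $i=n$.
\item[(b)] An element $f\in V_{E}$ lies in $K_{0}(E)$ if and only if
$\pair{\phi_{n}}{f}\in R$ for all~$n$.
\end{itemize}
Indeed, the number in~(a) is $\theta_{n}(q^{d_{i}})$. For~(b), since
$\theta_{n}$ is monic of degree~$n$, the $\phi_{n}$ have the same
$R$-span as the powers $(\Psi^{q})^{n}=\Psi^{q^{n}}$. So (b) is
Proposition~\ref{test} with $S=\{1,q,q^{2},\dotsc\}$.

By~(a), the formula $f\mapsto(\pair{\phi_{n}}{f})_{n\ge0}$ defines an
isomorphism $V_{E}\to\bigoplus_{n\ge0}\Q$: it carries the span of
$w^{d_{0}},\dots,w^{d_{N}}$ to the first $N+1$ summands by an
invertible triangular matrix. By~(b), it restricts to an isomorphism
$K_{0}(E)\to\bigoplus_{n\ge0}R$. In other words, $K_{0}(E)$ has an
$R$-basis $f_{0},f_{1},\dotsc$ with
$\pair{\phi_{n}}{f_{m}}=\delta_{n,m}$.

The classes $f_{m}\in\pi_{0}(K\wedge E)$ define a map
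$\bigvee_{m}K\to K\wedge E$ of $K$-modules in the homotopy category.
It is an isomorphism on $\pi_{0}$ and, as $K_{1}(E)=0$, on~$\pi_{1}$.
By periodicity it is an equivalence. Maps of spectra $E\to K$
correspond to $K$-module maps $K\wedge E\to K$, so we obtain a
bijection
\begin{equation}\label{dual}
K^{0}(E)\longrightarrow\prod_{m\ge0}R,
\qquad
\alpha\longmapsto\bigl(\pair{\alpha}{f_{m}}\bigr)_{m\ge0}.
\end{equation}

Finally, $\sum a_{n}\phi_{n}$ converges to~$\alpha$ precisely when the
linear forms $\pair{\alpha}{-}$ and $\sum a_{n}\pair{\phi_{n}}{-}$
on~$V_{E}$ agree on the basis $\{w^{d}\}$. This happens precisely when
they agree on the basis $\{f_{m}\}$, that is, when
$\pair{\alpha}{f_{m}}=a_{m}$ for all~$m$. The theorem is therefore the
bijectivity of~\eqref{dual}.
\end{proof}

\begin{remark}
The bases of stages (2) and~(3) can be read off afterwards. By
construction, $f_{n}$ is a combination of $w^{d_{0}},\dots,w^{d_{n}}$
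which vanishes at $1,q,\dots,q^{n-1}$ and equals~$1$ at~$q^{n}$. For
the two enumerations of~\cite{CCW}, this forces $f_{n}$ to be
$$
\prod_{i=0}^{n-1}\frac{w-q^{i}}{q^{n}-q^{i}}
\quad\text{and}\quad
\Bigl(\frac{q^{n}}{w}\Bigr)^{\floor{n/2}}\;
\prod_{i=0}^{n-1}\frac{w-q^{i}}{q^{n}-q^{i}},
$$
respectively.
\end{remark}

The theorem determines the ring $E^{0}(E)$. It also gives an explicit
form of Johnson's result~\cite{J84} that an operation is determined by
its action on homotopy.

\begin{cor}\label{limit}
Sending $X$ to $\Psi^{q}$ induces a ring isomorphism
$\varprojlim R[X]/(\theta_{n})\cong E^{0}(E)$. The coefficients of
$\alpha=\sum a_{n}\phi_{n}$ are
\begin{equation}\label{divdiff}
a_{n}=\sum_{i=0}^{n}
\frac{\lambda_{d_{i}}(\alpha)}
{\prod_{0\le j\le n,\;j\ne i}(q^{d_{i}}-q^{d_{j}})}.
\end{equation}
\end{cor}

\begin{proof}
Write $A=E^{0}(E)$, and let $A_{n}$ be the common kernel of the ring
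homomorphisms $\lambda_{d_{i}}$ for $i<n$. By~(a), this ideal consists
of the series with $a_{0}=\dots=a_{n-1}=0$. Hence
$A/A_{n}\cong R[X]/(\theta_{n})$ and $A=\varprojlim A/A_{n}$.

The polynomial $\sum_{r\le n}a_{r}\theta_{r}$ takes the value
$\lambda_{d_{i}}(\alpha)$ at~$q^{d_{i}}$ for $0\le i\le n$. Lagrange's
formula for its coefficient of~$X^{n}$ is~\eqref{divdiff}.
\end{proof}

\begin{remark}\label{structure}
Formula~\eqref{divdiff} expands $\phi_{r}\phi_{s}$ if we insert
$\lambda_{d}=\theta_{r}(q^{d})\theta_{s}(q^{d})$. The antipode of
$K^{0}(K)$ is dual to the interchange map $w\mapsto w^{-1}$, so its
value on~$\phi_{r}$ is found by inserting
$\lambda_{d}=\theta_{r}(q^{-d})$. The coproduct is dual to the product
of $K_{0}(E)$, so $\Delta\Psi^{j}=\Psi^{j}\otimes\Psi^{j}$
by~\eqref{pairing}. Thus
$\Delta\phi_{r}=\theta_{r}(\Psi^{q}\otimes\Psi^{q})$, and its
coefficients are found by applying~\eqref{divdiff} to
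$\theta_{r}(q^{d+d'})$ in each of $d$ and~$d'$.
\end{remark}

\section{The ring structure of $E^{0}(E)$}
\label{ring}

Let $I=\ker\lambda_{0}$ be the augmentation ideal of $E^{0}(E)$. The
following result is \cite[Theorems~3.1 and~6.10]{CCW}. The closing
appeal to countability is taken from there, but our calculation of
$I/I^{2}$ needs no product formula.

\begin{thm}
The $R$-module $I/I^{2}$ is isomorphic to the $p$-adic
integers~$\Z_{p}$, and the ring $E^{0}(E)$ is not Noetherian.
\end{thm}

\begin{proof}
Take $d_{0}=0$, put $Y=X-1$, and write $\theta_{n+1}=Y\eta_{n}$. Let
$C_{n}=R[X]/(\eta_{n})$ and $C=\varprojlim C_{n}$. Multiplication
by~$Y$ identifies $C_{n}$ with the augmentation ideal of
$R[X]/(\theta_{n+1})$. By Corollary~\ref{limit}, it identifies $C$
with~$I$. Since $(Ya)(Yb)=Y(Yab)$, the submodule $YC$ corresponds
to~$I^{2}$.

As $\eta_{n}$ is monic and $\eta_{n}(1)\ne0$, there are exact sequences
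$$
0\longrightarrow C_{n}\xrightarrow{\;Y\;}C_{n}
\longrightarrow R/\eta_{n}(1)R\longrightarrow0.
$$
The maps $C_{n+1}\to C_{n}$ are onto, so the limit sequence is exact.
Now $\eta_{n}(1)=\prod_{i=1}^{n}(1-q^{d_{i}})$, and $p$ divides
$1-q^{d}$ whenever $p-1$ divides~$d$. The valuation of $\eta_{n}(1)$
therefore tends to infinity, and
$$
I/I^{2}\cong C/YC\cong\varprojlim R/\eta_{n}(1)R=\Z_{p}.
$$
If the ideal $I$ were finitely generated, this uncountable module
would be finitely generated over the countable ring $E^{0}(E)/I=R$.
\end{proof}

\section{The Adams summand}
\label{summand}

The Adams summand~$F$ of~$E$ comes with maps $\iota:F\to E$ and
$\rho:E\to F$ such that $\rho\iota=1$, while $\lambda_{d}(\iota\rho)$
is $1$ if $p-1$ divides~$d$ and is $0$ otherwise
\cite[Lecture~4]{Lectures}. Its Adams operation is
$\rho\Psi^{q}\iota$, which we again call~$\Psi^{q}$. The next theorem
contains \cite[Theorem~2.2]{L} and \cite[Theorems~4.4 and~6.13]{CCW}.

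\begin{thm}
Let $d_{0},d_{1},\dotsc$ enumerate the multiples of $p-1$ in~$D$. Then
Theorem~\ref{main} holds for $F^{0}(F)$ and the operations
$\hat\phi_{n}=\prod_{i<n}(\Psi^{q}-q^{d_{i}})$.
\end{thm}

\begin{proof}
The group $K_{*}(F)$ is the part of $K_{*}(E)$ fixed
by~$(\iota\rho)_{*}$. So $K_{1}(F)=0$ and
$K_{0}(F)=K_{0}(E)\cap V_{F}$, where $V_{F}$ is the span of
the~$w^{d_{i}}$. The classes $\iota\hat\phi_{n}\in[F,E]=K^{0}(F)$ then
satisfy (a) and~(b), for the same reasons as before. The rest of the
proof of Theorem~\ref{main} shows that $[F,E]$ consists of the series
in these classes, with unique coefficients and unique sums.

In particular a map $\alpha:F\to E$ is determined by its effect on
homotopy, so $\alpha=\iota\rho\alpha$. Composition with~$\iota$ is
therefore a bijection $[F,F]\to[F,E]$.
\end{proof}

\section{Operations at the prime $2$}
\label{two}

In this section $p=2$. A basis for $k^{0}(k)$ is given in
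\cite[Theorem~8.2]{CCW}, where the periodic case is left aside.
Hignett and Whitehouse note in \cite[Section~5]{HW} that a periodic
basis can be extracted from~\cite{SW}, though not in a convenient
form. Properties (a) and~(b) lead to one product formula for both
cases.

\begin{defn}
Let $c_{0},c_{1},\dotsc$ enumerate the even members of~$D$. For
$m\ge0$, put
$$
\zeta_{2m}=\prod_{i=0}^{m-1}
\bigl(\Psi^{3}-3^{c_{i}}(2-\Psi^{-1})\bigr)
\quad\text{and}\quad
\zeta_{2m+1}=(\Psi^{-1}-1)\zeta_{2m}.
$$
\end{defn}

For $E=k$ and $c_{i}=2i$, these are the operations of
\cite[Definition~8.1]{CCW}; see Remark~\ref{compare}.

\begin{thm}
For $p=2$ and $E=k$ or~$K$, Theorem~\ref{main} holds with $\zeta_{n}$
in place of~$\phi_{n}$.
\end{thm}

\begin{proof}
Enumerate $D$ by $d_{2m}=c_{m}$ and $d_{2m+1}=c_{m}+1$. It suffices to
check (a) and~(b).

The factor of $\zeta_{2m}$ indexed by~$i$ acts on $\pi_{2d}(E)$ as
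$3^{d}-3^{c_{i}}$ if $d$ is even, and as $3^{d}-3^{c_{i}+1}$ if $d$ is
odd. It thus vanishes exactly for $d=d_{2i}$ and $d=d_{2i+1}$. The
factor $\Psi^{-1}-1$ vanishes exactly for even~$d$. This gives~(a).

The ring $\Lambda=R[Y]/(Y^{2}-1)$ has $R$-basis $1,Y-1$, and the monic
polynomials $\prod_{i<m}\bigl(X-3^{c_{i}}(2-Y)\bigr)$ form a
$\Lambda$-basis of $\Lambda[X]$. Putting $X=\Psi^{3}$ and
$Y=\Psi^{-1}$, we see that the $\zeta_{n}$ have the same $R$-span as
the $\Psi^{s}$ with $s\in S=\{\pm3^{j}:j\ge0\}$. This set maps onto
every $(\Z/2^{m})^{\times}$, so Proposition~\ref{test} gives~(b).
\end{proof}

\section{Appendix: closed formulas}
\label{appendix}

The identities below serve only to recover formulas of~\cite{CCW}. For
an integer~$q$ with $|q|>1$, put
$$
P_{n}(x,y)=\prod_{i=0}^{n-1}(x-q^{i}y)
\quad\text{and}\quad
\gp{n}{i}=\frac{P_{i}(q^{n},1)}{P_{i}(q^{i},1)}.
$$
We use the $q$-binomial theorem in the form given by Goldman and
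Rota~\cite{GR}:
\begin{equation}\label{qbin}
P_{n}(x,z)=\sum_{i=0}^{n}\gp{n}{i}P_{n-i}(x,y)P_{i}(y,z).
\end{equation}

\begin{prop}[{\cite[Propositions~2.7 and~2.9]{CCW}}]
For $E=k$ and $d_{i}=i$,
\begin{align*}
\phi_{r}\phi_{s}
&=\sum_{i=0}^{\min(r,s)}\gp{r}{i}\theta_{i}(q^{s})\,\phi_{r+s-i},\\
\Delta\phi_{n}
&=\sum_{\substack{r,s\ge0\\ r+s\le n}}
q^{rs}\gp{n}{r}\gp{n-r}{s}\,\phi_{n-r}\otimes\phi_{n-s}.
\end{align*}
\end{prop}

\begin{proof}
Here $\theta_{n}(X)=P_{n}(X,1)$ and
$\theta_{s}(X)P_{m}(X,q^{s})=\theta_{s+m}(X)$. For the product, expand
$\theta_{r}(X)$ by~\eqref{qbin} with $(x,y,z)=(X,q^{s},1)$, and
multiply by $\theta_{s}(X)$. The terms with $i>s$ vanish.

Taking $(x,y,z)$ to be $(XY,Y,1)$ and then $(Y,q^{r},0)$ gives
\begin{align*}
\theta_{n}(XY)
&=\sum_{r=0}^{n}\gp{n}{r}\theta_{n-r}(X)\,Y^{n-r}\theta_{r}(Y),\\
Y^{n-r}\theta_{r}(Y)
&=\sum_{s=0}^{n-r}\gp{n-r}{s}q^{rs}\theta_{n-s}(Y).
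\end{align*}
The coproduct formula follows by Remark~\ref{structure}.
\end{proof}

\begin{remark}\label{compare}
Take $p=2$, $q=9$, $X=\Psi^{3}$ and $Y=\Psi^{-1}$. The operations with
indices $2m$ and $2m+1$ in \cite[Definition~8.1]{CCW} are
$$
P_{m}(X,1)+\frac{Y-1}{2}\sum_{i=1}^{m}\gp{m}{i}P_{m-i}(X,3)P_{i}(3,1)
$$
and $(Y-1)P_{m}(X,3)$. At $Y=1$ they become $P_{m}(X,1)$ and~$0$. At
$Y=-1$ they become $P_{m}(X,3)$, by~\eqref{qbin}, and $-2P_{m}(X,3)$.
For $c_{i}=2i$, our $\zeta_{2m}$ and $\zeta_{2m+1}$ have the same
specialisations. An element of $\Lambda[X]$ is determined by its
values at $Y=\pm1$, so the two definitions agree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Lectures}
J.~F. Adams, \emph{Lectures on generalised cohomology}, Lecture Notes
in Math. 99, Springer, 1969, 1--138.

\bibitem{Adams}
J.~F. Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press, 1974.

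\bibitem{AC}
J.~F. Adams and F.~W. Clarke, \emph{Stable operations on complex
$K$-theory}, Illinois J. Math. \textbf{21} (1977), 826--829.

\bibitem{AHS}
J.~F. Adams, A.~S. Harris and R.~M. Switzer, \emph{Hopf algebras of
cooperations for real and complex $K$-theory}, Proc. London Math. Soc.
(3) \textbf{23} (1971), 385--408.

\bibitem{Clarke}
F.~Clarke, \emph{Self-maps of $BU$}, Math. Proc. Cambridge Philos.
Soc. \textbf{89} (1981), 491--500.

\bibitem{Bases}
F.~Clarke, M.~D. Crossley and S.~Whitehouse, \emph{Bases for
cooperations in $K$-theory}, $K$-Theory \textbf{23} (2001), 237--250.

\bibitem{CCW}
F.~Clarke, M.~D. Crossley and S.~Whitehouse, \emph{Algebras of
operations in $K$-theory}, Topology \textbf{44} (2005), 151--174.
Numbering as in arXiv:math/0401414.

\bibitem{GR}
J.~Goldman and G.-C. Rota, \emph{On the foundations of combinatorial
theory IV: finite vector spaces and Eulerian generating functions},
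Studies in Appl. Math. \textbf{49} (1970), 239--258.

\bibitem{HW}
A.~J. Hignett and S.~Whitehouse, \emph{Discrete module categories and
operations in $K$-theory}, arXiv:1010.4668.

\bibitem{J84}
K.~Johnson, \emph{The action of the stable operations of complex
$K$-theory on coefficient groups}, Illinois J. Math. \textbf{28}
(1984), 57--63.

\bibitem{J86}
K.~Johnson, \emph{The relation between stable operations for
connective and non-connective $p$-local complex $K$-theory}, Canad.
Math. Bull. \textbf{29} (1986), 246--255.

\bibitem{L}
W.~Lellmann, \emph{Operations and co-operations in odd-primary
connective $K$-theory}, J. London Math. Soc. (2) \textbf{29} (1984),
562--576.

\bibitem{SW}
M.-J. Strong and S.~Whitehouse, \emph{Integer-valued polynomials and
$K$-theory operations}, Proc. Amer. Math. Soc. \textbf{138} (2010),
2221--2233.

\end{thebibliography}

\end{document}
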